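# Existence and classification of two dimensional RG flows in six dimensional supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the regular v.e.v. flows out of $AdS_3\times S^3/\Gamma$ in (1,0) six dimensional supergravity with any number of tensor multiplets, a semisimple gauge group and hypermultiplets. The flow is not assumed to be supersymmetric or to have any transverse symmetry. The field equations force it to be built from Yang-Mills instantons on a hyperkähler space, which is $\mathbb R^4$ when $\Gamma$ is trivial. We then decide which $AdS_3\times S^3$ vacua are connected. For a simple gauge group with Green-Schwarz vector $b$, a flow exists if and only if the UV charge exceeds the IR charge by a non-negative integer multiple of $b$. This holds for either sign of $b\cdot b$, because towers of nearly concentric instantons avoid the strong coupling transition. For semisimple groups the same criterion holds outside a fixed neighbourhood of the strong coupling walls, and can fail inside it. Every flow obeys $\sqrt{c_{UV}}\ge\sum_a\sqrt{c_a}$, where the sum runs over its IR fixed points.

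## 1. Introduction

In the AdS/CFT correspondence, a Poincaré invariant solution with a conformal boundary and no sources describes an RG flow driven by vacuum expectation values. Such flows are usually found by solving BPS equations within an ansatz. This gives examples, but it does not tell us whether other flows exist, or which fixed points can be reached from a given one.

Gava, Karndumri and Narain [1] studied a smooth family in (1,0) supergravity with one tensor multiplet. They interpreted the gauge dyonic strings of [2, 3], built from 't Hooft instantons, as flows between two $AdS_3\times S^3$ vacua, and found $c_{IR}<c_{UV}$. They extended the construction to $A$-type ALE spaces in [4], and anomaly matching along the one-instanton flow was studied in [5]. Both [1] and [4] take the Green-Schwarz coefficients $v,\tilde v$ positive. Otherwise the gauge coupling can diverge inside the solution [2], a case left open in [1]. The local form of the supersymmetric solutions with more tensor multiplets is given in [6].

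In this paper we allow any number of tensor multiplets, any signs of the Green-Schwarz coefficients, hypermultiplets, and any finite number of IR throats. We obtain three results.

- Every regular source-free flow is an instanton flow (Result 1). Self-duality, the hyperkähler base and the round IR spheres all follow from the second order equations.
- For a simple gauge group we find a necessary and sufficient condition on the charges for a flow from $AdS_3\times S^3$ to exist (Result 2). This settles the case $v\tilde v<0$. The condition extends to semisimple groups away from the walls where a gauge coupling diverges.
- All these flows satisfy a strengthened c-theorem (Result 3).

Several ideas come from earlier work. A Bogomol'nyi bound for asymptotically flat strings in this theory was discussed in [7]. Uniqueness proofs for extremal black holes use an auxiliary metric of zero mass in which horizons become conical points [8]. We use Witten's spinor argument [9] for the curvature $R+2\,\mathrm{div}\,\xi-|\xi|^2$, which appears in [10] for gradient $\xi$; general vector fields are considered in [11]. Our towers are Jackiw-Nohl-Rebbi (JNR) instantons [12]. It was observed in [13] that a charge two solution can resemble a small instanton centred on a large one.

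Section 2 defines the flows and classifies them. Section 3 treats existence and central charges, and section 4 contains our conclusions. The reduction of the field equations and the spinor argument are given in appendices A and B.

## 2. Flow solutions of six dimensional supergravity

### 2.1 Field equations and boundary conditions

Let the theory have $n_T\ge0$ tensor multiplets and gauge group $G=\prod_iG_i$, with compact simple factors. The three-forms $\mathcal G$, the tensor scalars $j$ and the constant Green-Schwarz vectors $b_i$ take values in $\mathbb R^{1,n_T}$. A dot denotes the product of signature $(+,-,\dots,-)$, and $j$ is a future pointing unit vector. We write
$$X^\perp=X-(j\cdot X)j,\qquad \bar X=2(j\cdot X)j-X,$$
so that $\bar X\cdot X$ is positive definite. The inverse squared gauge couplings are $b_i\cdot j$. Thus $j$ must lie in the open convex cone
$$\mathcal C=\{X\ \text{future timelike}:\ b_i\cdot X>0\ \text{for all } i\}.$$
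The hyperscalars $q$ have a positive metric $h$ and a smooth potential $V(q,j)\ge0$. We need no other property of them.

The bosonic equations [7, 14] read, in our normalization,
$$*_6\bar{\mathcal G}=\mathcal G,\qquad d\mathcal G=\sum_ib_i\langle F_i\wedge F_i\rangle,\tag{2.1}$$
$$\begin{aligned}R_{MN}={}&\tfrac14\bar{\mathcal G}_{MPQ}\cdot\mathcal G_N{}^{PQ}-\partial_Mj\cdot\partial_Nj+h(D_Mq,D_Nq)+\tfrac14Vg_{MN}\\&+2\sum_i(b_i\cdot j)\big[\langle F_{iMP},F_{iN}{}^P\rangle-\tfrac14|F_i|^2g_{MN}\big],\end{aligned}\tag{2.2}$$
$$\Big[\Box j+\tfrac16(j\cdot\mathcal G_{MNP})\mathcal G^{MNP}+\sum_ib_i|F_i|^2+\tfrac12\partial_jV\Big]^\perp=0,\tag{2.3}$$
$$D(b_i\cdot j\,*_6F_i)+b_i\cdot\mathcal G\wedge F_i=\text{a current linear in }Dq,\tag{2.4}$$
together with the sigma model equation for $q$. Here $|F|^2=\frac12\langle F_{MN},F^{MN}\rangle$. We normalize $\langle\,,\rangle$ so that an instanton of charge $k$ on $\mathbb R^4$ has $\int|F|^2=4\pi^2k$.

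The general configuration with $ISO(1,1)$ invariant fields and gauge potentials is
$$ds^2_6=U(-dx_0^2+dx_1^2)+U^{-1}g,\qquad \mathcal G=-dx^0\wedge dx^1\wedge E+U^{-2}*\bar E.\tag{2.5}$$
The metric $g$, the function $U>0$, the vector valued one-form $E$, the gauge fields, $j$ and $q$ live on a four-manifold $M$. From now on norms, curvatures, $*$ and $\Delta$ refer to $g$. Define
$$Y=Uj,\qquad H=j/U,\qquad W=dY-E,\qquad\gamma(X,X')=U^{-2}\bar X\cdot X'.$$
Form indices inside $\gamma$ are contracted unless they are displayed. Note that $dH=-U^{-2}\overline{dY}$.

Let $F^\pm$ be the self-dual and anti-self-dual parts of $F$. Appendix A reduces (2.1)–(2.4) to
$$dE=0,\qquad\mathrm{div}(U^{-2}\bar E)=\sum_ib_i\big(|F_i^+|^2-|F_i^-|^2\big),\tag{2.6}$$
$$\Delta\ln U=\gamma(E,E)+\sum_i(b_i\cdot Y)|F_i|^2-\frac V{2U},\tag{2.7}$$
$$\begin{aligned}R_{mn}={}&\gamma(\partial_mY,\partial_nY)-\gamma(E_m,E_n)+h(D_mq,D_nq)+\frac V{2U}g_{mn}\\&+2\sum_i(b_i\cdot Y)\big[\langle F_{imp},F_{in}{}^p\rangle-\tfrac12|F_i|^2g_{mn}\big],\end{aligned}\tag{2.8}$$
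$$\Big[\Delta j-2U^{-2}(j\cdot E_m)E^m+U\sum_ib_i|F_i|^2+\frac{\partial_jV}{2U}\Big]^\perp=0,\tag{2.9}$$
$$D(b_i\cdot Y*F_i)-b_i\cdot E\wedge F_i=\text{a current linear in }Dq.\tag{2.10}$$

By a **flow** we mean a smooth solution with $j\in\mathcal C$ on a connected spin manifold $M$. We require $M$ to consist of a compact set, one UV end and $m\ge0$ throats, defined as follows.

*The UV end* is $\{x\in\mathbb R^4:r=|x|>r_0\}/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$. Its spin structure must admit a nonzero constant spinor, which is automatic for $\Gamma=1$. For some $\epsilon>0$, $L>0$ and $j_\infty\in\mathcal C$ we require
$$g_{mn}=\delta_{mn}+O_2(r^{-1-\epsilon}),\qquad Y=\frac{r^2}{L^2}j_\infty+O_1(r^{2-\epsilon}),\tag{2.11}$$
$$W=O(r^{-1-\epsilon}),\qquad F_i=O(r^{-3-\epsilon}),\qquad|Dq|^2+V/U=O(r^{-4-\epsilon}).\tag{2.12}$$
The subscript on $O$ counts the derivatives that obey the corresponding estimates.

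Condition (2.11) gives $AdS_3\times S^3/\Gamma$ asymptotics, and (2.12) is our definition of the absence of sources. To see why, note that at linear order $W$ is the gradient of a harmonic function. Its decaying modes are $O(r^{-3})$, while its source modes do not decay. Likewise, the normalizable modes of massless vectors and scalars have $F=O(r^{-4})$ and $Dq=O(r^{-3})$. The sign in $W=dY-E$ is a convention, since reversing both $x^1$ and the orientation of $M$ flips $E$.

*A throat* is an end $\{0<s<s_0\}\times X_a$, with $X_a$ closed and connected, on which the solution tends to a warped $AdS_3$ vacuum. In the variables (2.5) such a vacuum has
$$g_0=\alpha(y)^2ds^2+s^2g_{X_a},\qquad U_0=\alpha(y)s^2/L_a^2,\qquad j_0(y)\in\mathcal C,\qquad y\in X_a,$$
and a field strength with no $ds$ component. Measure norms with the cylinder metric $s^{-2}g_0$. We require $U/U_0-1$, $j-j_0$, $\iota_{s\partial_s}F_i$ and $s^{-2}(g-g_0)$ to be $O(s^\epsilon)$, the last with two derivatives. The shape of $X_a$ and the warping are arbitrary, and the limit need not be supersymmetric.

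The charges $Q_{UV}$ and $Q_a$ are the limits of $\frac1{4\pi^2}\oint\mathcal G$ over cross sections of the ends, oriented by increasing $r$ or $s$.

### 2.2 First order equations from the field equations

Consider the one-form
$$\xi=U^{-1}j\cdot W=d\ln U-Y\cdot(U^{-2}\bar E).$$
Equations (2.6) and (2.7) give
$$\mathrm{div}\,\xi=\gamma(E,E)-\gamma(dY,E)+2\sum_i(b_i\cdot Y)|F_i^-|^2-\frac V{2U}.$$
The trace of (2.8) is
$$R=\gamma(dY,dY)-\gamma(E,E)+|Dq|^2+2V/U.$$
We combine these and use $\gamma(W,W)=|\xi|^2+\gamma(W^\perp,W^\perp)$ to obtain
$$R+2\,\mathrm{div}\,\xi-|\xi|^2=\sigma,\qquad \sigma\equiv\gamma(W^\perp,W^\perp)+4\sum_i(b_i\cdot Y)|F_i^-|^2+|Dq|^2+\frac VU.\tag{2.13}$$
Every term of $\sigma$ is non-negative.

Next we show that $g$ has zero ADM mass. On the UV end $\gamma=O(r^{-4})$ and $dY+E=O(r)$. The first two terms of (2.8) are the symmetrization of $\gamma(W_m,\partial_nY+E_n)$, so they are $O(r^{-4-\epsilon})$. By (2.12) the other terms are too. For a metric obeying (2.11), Theorem 1.1(a) of [15] expresses the mass as a constant times
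$$\lim_{r\to\infty}\oint_{S_r}\big(R_{mn}-\tfrac12Rg_{mn}\big)x^m\nu^n,$$
where $\nu$ is the unit normal. We apply this on the cover of the end. The integral is $O(r^{-\epsilon})$, so the mass vanishes.

Appendix B shows that (2.13), zero mass and the decay $\xi=O(r^{-3-\epsilon})$ force $\xi=0$, $\sigma=0$ and the existence of a nonzero parallel spinor. Therefore $g$ is hyperkähler for one of the two orientations of $M$, and
$$E=dY,\qquad F_i^-=0,\qquad Dq=0,\qquad V=0.\tag{2.14}$$
Equation (2.6) becomes linear:
$$-\Delta H=\sum_ib_i|F_i|^2.\tag{2.15}$$

Conversely, (2.14) and (2.15) on a Ricci-flat base imply all the field equations. Both sides of (2.8) vanish, and (2.10) reduces to $DF_i=0$. A zero of $V\ge0$ is a critical point, so the equation for $q$ holds and $\partial_jV$ drops out. Finally,
$$U\Delta H=\Delta j-2\,\partial_m\ln U\,\partial^mj+\big(|d\ln U|^2-\Delta\ln U\big)j .$$
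Hence the component of (2.15) along $j$ is (2.7), and the orthogonal component is (2.9).

### 2.3 The global form of the solutions

In a throat, $g_0$ is a $C^2$ limit of rescalings of $g$, so it is Ricci-flat. The level sets of $s$ are umbilic, with principal curvature $1/(\alpha s)$. The Codazzi equation then makes $\alpha$ constant, and we rescale $s$ to set $\alpha=1$. The metric $g_{X_a}$ is now a three dimensional Einstein metric with $\mathrm{Ric}=2g_{X_a}$. Thus $X_a=S^3/\Gamma_a$ and $g_0$ is flat.

It follows that the curvature of $g$ is $O(s^{\epsilon-2})$. A self-dual form is determined by its $ds$ components, so also $F_i=O(s^{\epsilon-2})$. Both are square integrable near $s=0$.

We now use two removable singularity theorems. An Einstein metric with square integrable curvature, uniformly equivalent to a punctured flat cone, extends as a smooth orbifold metric [16, Theorem 5.1]. A Yang-Mills field of finite action on a punctured four-ball extends smoothly in a suitable gauge [17]. Adding a point $p_a$ for each throat therefore gives a complete hyperkähler ALE orbifold $\bar M$ carrying an instanton.

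On $\bar M$, the volume of a ball about $p_a$, divided by the Euclidean volume of the same radius, is non-increasing in the radius [18]. It runs from $1/|\Gamma_a|$ to $1/|\Gamma|$, so
$$|\Gamma_a|\le|\Gamma|.\tag{2.16}$$
If $\Gamma=1$, then $\bar M$ is smooth and the ratio equals one about every point. The equality case of the Bishop-Gromov theorem gives $\bar M=\mathbb R^4$.

Let $K(x,y)$ be the decaying Green function of $\bar M$, with $-\Delta K=4\pi^2\delta$. Put
$$\phi_i(x)=\frac1{4\pi^2}\int K(x,y)|F_i|^2(y),\qquad k_i=\frac1{4\pi^2}\int|F_i|^2 .$$
The function $H-\sum_ib_i\phi_i$ is harmonic on $M$, is $O(s^{-2})$ at each $p_a$, and tends to zero at infinity. It is therefore a combination of the $K(\cdot,p_a)$. The magnetic part of $\mathcal G$ is $-*dH$, which identifies the coefficients with the charges:
$$H=\sum_aQ_aK(\cdot,p_a)+\sum_ib_i\phi_i,\qquad Q_{UV}=\sum_aQ_a+\sum_ik_ib_i.\tag{2.17}$$
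Comparing with $H=j/U$ at the ends gives
$$|\Gamma_a|Q_a=L_a^2\,j_0,\qquad|\Gamma|Q_{UV}=L^2j_\infty.\tag{2.18}$$
In particular all the charges lie in $\mathcal C$. We have shown the following.

**Result 1.** *Every flow has as its base a hyperkähler ALE orbifold with the points $p_a$ removed. It satisfies (2.14) and (2.17), with $U=(H\cdot H)^{-1/2}$, $j=UH$ and $Q_a,Q_{UV}\in\mathcal C$. If $\Gamma=1$, the base is $\mathbb R^4$, every throat is $AdS_3\times S^3$, and the $k_i$ are non-negative integers.*

On $\mathbb R^4$, (2.14) are the BPS conditions solved in [1, 2, 6]. A flow from $AdS_3\times S^3$ thus preserves half of the supersymmetry automatically. In particular, no such flow contains anti-instantons, non-self-dual Yang-Mills fields or running hyperscalars.

## 3. RG flows and towers of instantons

In sections 3.1–3.3 we take $\Gamma=1$. We assume that there are no hypermultiplets, or that there is a $G$ invariant point $q_0$ with $V(q_0,\cdot)=0$, at which we place $q$. Fix $m\ge1$ charges $Q_a\in\mathcal C$ and write $Q_{IR}=\sum_aQ_a$.

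Any instanton on $\mathbb R^4$ has $F=O(r^{-4})$ [17]. For distinct points $p_a$, the function
$$H=\sum_a\frac{Q_a}{|x-p_a|^2}+\sum_ib_i\phi_i$$
therefore defines a flow exactly when $Q_{UV}\in\mathcal C$ and $H(x)\in\mathcal C$ for all $x\neq p_a$.

The second condition is a real restriction. Suppose $G$ is simple and $b\cdot b<0$. Shrinking an instanton by a factor $\lambda$ about a point $y\ne p_a$ multiplies $\phi(y)$ by $\lambda^{-2}$, so $b\cdot H(y)$ eventually becomes negative. We need instantons that avoid this at every point.

Only the gauge couplings have to be checked, because of the following implication:
$$X\in\mathcal C,\quad X'=X+\sum_it_ib_i,\quad t_i\ge0,\quad b_i\cdot X'>0\ \ \forall i\quad\Longrightarrow\quad X'\in\mathcal C,\quad X'\cdot X'\ge X\cdot X.\tag{3.1}$$
Indeed, all $b_i\cdot X_u$ are positive on the segment $X_u=X+u\sum_it_ib_i$, $0\le u\le1$. Then $\frac d{du}X_u\cdot X_u=2\sum_it_i\,b_i\cdot X_u\ge0$, and the segment cannot reach the light cone. The last inequality in (3.1) is strict if some $t_i>0$.

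### 3.1 Towers of instantons

A JNR instanton of charge $k$ is given by distinct poles $y_0,\dots,y_k$ and positive weights $w_0,\dots,w_k$, which we normalize to sum to one. Set
$$\Pi=\prod_{c=0}^k|x-y_c|^2,\qquad P=\Pi\sum_{c=0}^k\frac{w_c}{|x-y_c|^2}.$$
The polynomial $P$ is everywhere positive, and its top degree part is $r^{2k}$. The action density is $|F|^2=-\frac14\Delta\Delta\ln P$ [12], so $\phi=\frac14\Delta\ln P$. We embed this $SU(2)$ solution in $G_i$ along a long root, which preserves its charge. Define
$$n_P(x)=r^2\phi(x).$$
This function tends to $k$ at infinity. For a single centred instanton of size $\lambda$, the polynomial is $r^2+\lambda^2$ and $r^2\phi=\tau(r/\lambda)$, where
$$\tau(z)=1-(1+z^2)^{-2}$$
increases from 0 to 1.

We now add one unit of charge at a large scale $\lambda$. Take a new pole $y$ with $|y|=\lambda^2$ and weight $|y|^2/\lambda^2$, before renormalizing the weights. Up to a constant factor, which does not affect $\phi$, the new polynomial is
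$$P'=\lambda^2\frac{|x-y|^2}{|y|^2}P+\Pi .$$
We compare it with $P_\lambda=(r^2+\lambda^2)P$. The polynomial $\Pi-r^2P$ has degree at most $2k+1$, and $P$ is comparable to $(1+r^2)^k$. Hence
$$\frac{|P'-P_\lambda|}{P_\lambda}\le\frac{\lambda^2\,|r^2-2x^\mu y^\mu|}{|y|^2(r^2+\lambda^2)}+\frac{C(1+r)}{r^2+\lambda^2}\le\frac{C'}\lambda\tag{3.2}$$
on all of $\mathbb R^4$. Here and below the constants do not depend on $x$ or $\lambda\geq1$.

This estimate extends to derivatives. On the ball of radius $r/2$ about $x$, $P_\lambda$ is comparable to $P_\lambda(x)$. Rescale the ball to unit size, and recall that all norms on polynomials of bounded degree are equivalent. For $l=1,2$ this gives
$$r^l|\partial^lP_\lambda|\le CP_\lambda,\qquad r^l|\partial^l(P'-P_\lambda)|\le C\lambda^{-1}P_\lambda.$$
Therefore $r^2\Delta\ln(P'/P_\lambda)=O(\lambda^{-1})$, that is,
$$n_{P'}(x)=n_P(x)+\tau(r/\lambda)+O(\lambda^{-1})\quad\text{uniformly on }\mathbb R^4.\tag{3.3}$$
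Repeating this step produces exact instantons for which $r^2\phi$ is as close as we wish to a radial staircase.

### 3.2 Flow solutions with prescribed charges

Let $n(x)$ be the vector with components $r^2\phi_i(x)$. Introduce the open convex set
$$S=\Big\{n:\ b_i\cdot\Big(Q_{IR}+\sum_ln_lb_l\Big)>0\ \text{for all }i\Big\}.$$
Suppose there is a chain of integer points $0=k^{(0)},k^{(1)},\dots,k^{(N)}=k$ in $S$ whose steps have all entries equal to 0 or 1. We claim that there are JNR instantons of charges $k_i$ for which $n(x)$ stays in a compact subset of $S$.

The proof is by induction along the chain, starting from $P=1$ in every factor. Suppose $n(x)$ lies in a compact set $S_0\subset S$ and tends to $k^{(l)}$. Let $e=k^{(l+1)}-k^{(l)}$, and let $I\subset S$ be the segment from $k^{(l)}$ to $k^{(l+1)}$. We make three choices in turn.

1. Choose $\delta>0$ so that the closed $2\delta$-neighbourhood of $S_0\cup I$ lies in $S$.
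2. Choose $\rho$ so that $|n-k^{(l)}|<\delta$ for $r\ge\rho$.
3. Apply (3.3) with a common $\lambda$ in each factor with $e_i=1$. Take $\lambda$ so large that the total error and $|e|\,\tau(\rho/\lambda)$ are both below $\delta$.

The new $n(x)$ is within $2\delta$ of $S_0$ for $r\le\rho$, and within $2\delta$ of $I$ for $r\ge\rho$. This proves the claim.

We now insert the throats. The $\phi_i$ are bounded, so for $r,|p_a|\le\rho_0$ we have
$$b_i\cdot H\ge\frac{b_i\cdot Q_{IR}}{4\rho_0^2}-C,$$
which is positive for small $\rho_0$. For $r\ge\rho_0$, the function $r^2H$ tends uniformly to $Q_{IR}+\sum_ln_l(x)b_l$ as the $p_a$ tend to the origin. Thus, for distinct $p_a$ close enough to the origin, $b_i\cdot H>0$ everywhere. Applying (3.1) with $X=\sum_aQ_a/|x-p_a|^2$ gives $H\in\mathcal C$. Applying it with $X=Q_{IR}$ gives $Q_{UV}\in\mathcal C$. So every such chain yields a flow.

It remains to find a chain when $Q_{UV}=Q_{IR}+\sum_ik_ib_i$ lies in $\mathcal C$. Take the successive values of $n_i=\lceil tk_i\rceil$ for $0\le t\le1$. The steps have entries 0 or 1, and
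$$b_i\cdot\Big(Q_{IR}+\sum_ln_lb_l\Big)\ge(1-t)\,b_i\cdot Q_{IR}+t\,b_i\cdot Q_{UV}-\mu_i,\qquad\mu_i\equiv\sum_l\max(0,-b_i\cdot b_l).$$
If the $b_i$ are mutually orthogonal, this estimate is not needed. The left side is then an affine function of $n_i$ alone, positive at $n_i=0$ and at $n_i=k_i$. Together with Result 1 we obtain the following.

**Result 2.** *Let $Q_{UV},Q_1,\dots,Q_m\in\mathcal C$. A flow from $AdS_3\times S^3$ with these charges can exist only if*
$$Q_{UV}-Q_{IR}=\sum_ik_ib_i\quad\text{for some }k_i\in\mathbb Z_{\ge0}.\tag{3.4}$$
*Condition (3.4) is also sufficient in each of the following cases:*

*(a) $G$ is simple, or more generally $b_i\cdot b_l=0$ for $i\ne l$;*

*(b) $b_i\cdot Q_{IR}>\mu_i$ and $b_i\cdot Q_{UV}>\mu_i$ for all $i$.*

The margins $\mu_i$ depend only on the theory. Case (b) therefore covers all charges that are large in fixed directions inside $\mathcal C$.

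The model of [1] has $n_T=1$ and $X\cdot X=X^1X^2$. In the notation of that paper,
$$H=(e^{-\theta-2f},e^{\theta-2f}),\qquad Q_{IR}=(d,c),\qquad b=(4v,4\tilde v).$$
Take $v>0>\tilde v$ and an IR vacuum with $c,d>0$ and $vc+\tilde vd>0$. By (3.1) and Result 2, a flow with instanton number $N$ exists exactly when
$$0\le N<\frac{vc+\tilde vd}{8v|\tilde v|}.$$
The upper bound says that the inverse gauge coupling of the UV vacuum is positive. Whenever it holds, the phase transition can be avoided along the whole flow.

### 3.3 An obstruction near the walls

For semisimple groups, (3.4) alone is not sufficient. Take $G=SU(2)\times SU(2)$ and $n_T=2$. Let $f,f'$ be future null vectors with $f\cdot f'=1$, and let $e$ be orthogonal to both, with $e\cdot e=-1$. Set
$$b_1=e,\qquad b_2=f-2e,\qquad Q_{IR}=f+4\delta f'-\delta e,\qquad Q_{UV}=Q_{IR}+2b_1+b_2 .$$
Both charges have $b_1\cdot Q=\delta$ and $b_2\cdot Q=2\delta$, and both lie in $\mathcal C$ for small $\delta>0$. We show that no flow with one throat joins them when $\delta$ is small enough.

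By Result 1 such a flow has $(k_1,k_2)=(2,1)$. The two conditions $b_i\cdot H>0$ combine into
$$|\phi_1-2\phi_2|<\delta/|x-p|^2.$$
Translate and dilate so that the charge one instanton is centred and has unit size. The right side tends to zero in $L^1_{loc}$ as $\delta\to0$, uniformly in $p$.

If flows existed for a sequence $\delta\to0$, then $|F_1|^2$ would converge to $2|F_2|^2$ as a distribution. The limit has no atoms and carries the full action $8\pi^2$, so there is no bubbling on $S^4$. Uhlenbeck compactness [17] would give a charge two $SU(2)$ instanton with $\phi=\frac14\Delta\ln(r^2+1)^2$.

By the ADHM construction and Osborn's formula [19], every charge two $SU(2)$ instanton has
$$\phi=\tfrac14\Delta\ln\det\big(r^2-2x^\mu B_\mu+T\big).$$
Here the $B_\mu$ are real symmetric $2\times2$ matrices, forming a quaternionic matrix $B$. The matrix $T=\ell^\dagger\ell+B^\dagger B$ is real, and $\ell=(\ell_1,\ell_2)$ is a row of quaternions. The logarithm of the ratio of this determinant to $(r^2+1)^2$ would be harmonic and would vanish at infinity. The two polynomials would thus be equal.

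Their cubic terms give $\mathrm{tr}B_\mu=0$. Their quadratic terms give
$$4\det(x^\mu B_\mu)=(2-\mathrm{tr}\,T)\,r^2.$$
Traceless symmetric matrices form a plane, so $x^\mu B_\mu=0$ for some $x\ne0$. Both sides must then vanish identically, which forces $B=0$. But then $\det T=|\ell_1|^2|\ell_2|^2-|\bar\ell_1\ell_2|^2=0$, whereas the constant terms require $\det T=1$. This is a contradiction.

This example concerns the classical field equations. We have not imposed anomaly cancellation or flux quantization on it.

### 3.4 Central charges

We return to general $\Gamma$ and arbitrary hypermultiplets. The central charge of a fixed point is $c=3L/2G_N^{(3)}$ [20], with $G_N^{(3)}=|\Gamma|G_N^{(6)}/2\pi^2L^3$. By (2.18),
$$c_{UV}=\frac{3\pi^2}{G_N^{(6)}}|\Gamma|\,Q_{UV}\cdot Q_{UV},\qquad c_a=\frac{3\pi^2}{G_N^{(6)}}|\Gamma_a|\,Q_a\cdot Q_a .$$

Let $m\geq1$, the case $m=0$ being trivial. Result 1 gives $k_i\ge0$, so (3.1) gives $Q_{UV}\cdot Q_{UV}\ge Q_{IR}\cdot Q_{IR}$. The reverse triangle inequality for future timelike vectors gives $\sqrt{Q_{IR}\cdot Q_{IR}}\ge\sum_a\sqrt{Q_a\cdot Q_a}$. Using (2.16), we reach the following.

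**Result 3.** *Every flow satisfies*
$$\sqrt{c_{UV}}\ \ge\ \sum_a\sqrt{\frac{|\Gamma|}{|\Gamma_a|}\,c_a}\ \ge\ \sum_a\sqrt{c_a},$$
*and the first inequality is strict if the Yang-Mills field strength is nonzero.*

No sign condition on the $b_i$ enters. For one throat and $v,\tilde v>0$, the formulae for $c_{UV}$ and $c_a$ reproduce the ratios found in [1, 4].

## 4. Conclusions

Instantons and multi-centre strings on a hyperkähler base account for all regular source-free flows out of $AdS_3\times S^3/\Gamma$, in the sense of section 2.1. For a simple gauge group, the charges alone decide whether two $AdS_3\times S^3$ vacua are joined. When $b\cdot b<0$, the strong coupling transition removes part of the instanton moduli space. It never removes all of it, provided both end points have positive gauge couplings.

Our results concern the two derivative theory. They do not cover flows with sources or with singular IR regions. For semisimple groups within the margins $\mu_i$, we have a sufficient condition, the chain of section 3.2, and an obstruction. We do not have a complete criterion in terms of the charges there. It would be interesting to know whether the obstruction occurs in an anomaly-free model with quantized charges, and what it means in the dual (4,0) theory.

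## A. Reduction of the field equations

Put $u=\ln U$. The warped product formula and the conformal change from $g/U$ to $g$ give
$$R^{(6)}_{\mu\nu}=-\tfrac12U\Delta u\;g^{(6)}_{\mu\nu},\qquad R^{(6)}_{mn}=R_{mn}-\partial_mu\,\partial_nu+\tfrac12\Delta u\;g_{mn},$$
and $\Box=U\Delta$ on functions on $M$. With the orientation $dx^0\wedge dx^1\wedge\mathrm{vol}_g$,
$$*_6(dx^0\wedge dx^1\wedge E)=-U^{-2}*E,\qquad *_6F=U\,dx^0\wedge dx^1\wedge*F.$$
So (2.5) solves the duality condition in (2.1). The Bianchi identity becomes (2.6), and (2.4) becomes (2.10).

The three-form term of (2.2) has $\mu\nu$ and $mn$ components
$$-\tfrac12U\gamma(E,E)\,g^{(6)}_{\mu\nu},\qquad-\gamma(E_m,E_n)+\tfrac12\gamma(E,E)\,g_{mn}.$$
Each gauge factor contributes
$$-\tfrac12U(b\cdot Y)|F|^2g^{(6)}_{\mu\nu},\qquad2(b\cdot Y)\big[\langle F_{mp},F_n{}^p\rangle-\tfrac14|F|^2g_{mn}\big].$$
The $\mu\nu$ equation is then (2.7). We use it to eliminate $\Delta u$ from the $mn$ equation. Since $\gamma(\partial_mY,\partial_nY)=\partial_mu\,\partial_nu-\partial_mj\cdot\partial_nj$, the result is (2.8).

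In (2.3) the electric and magnetic parts contribute equally:
$$\tfrac16(j\cdot\mathcal G_{MNP})\mathcal G^{\perp MNP}=-2U^{-1}(j\cdot E_m)E^{\perp m}.$$
The six dimensional $|F|^2$ is $U^2$ times the four dimensional one. Dividing (2.3) by $U$ gives (2.9).

## B. Derivation of the parallel spinor

We assume (2.13), zero mass, and $\xi=O(r^{-3-\epsilon})$ on the UV end. The metric $g$ is incomplete in the throats, and we have no control of $\xi$ there. We therefore work with spinors that vanish near $s=0$. Let $\mathcal D$ be the Dirac operator of $g$, and put $\nabla^\xi=\nabla+\frac12\xi$.

**The integral identity.** Let $\psi_0$ be a spinor supported on the UV end that equals a nonzero constant spinor for large $r$. By (2.11), $\nabla\psi_0\in L^2$. Let $\psi=\psi_0+\varphi$, with $\varphi$ smooth and compactly supported in $M$. Witten's identity [9] states that
$$\int\Big(|\nabla\psi|^2+\tfrac14R|\psi|^2-|\mathcal D\psi|^2\Big)$$
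is a constant multiple of the mass, so here it vanishes. Insert (2.13) and integrate $\mathrm{div}\,\xi$ by parts. The boundary term is $O(r^{-\epsilon})$, and we get
$$\int|\mathcal D\psi|^2=\int|\nabla^\xi\psi|^2+\tfrac14\int\sigma|\psi|^2.\tag{B.1}$$
The same manipulation for a compactly supported function $f$ gives
$$\int\big(|df|^2+\tfrac14Rf^2\big)=\int\big(|df+\tfrac12\xi f|^2+\tfrac14\sigma f^2\big)\ge0.\tag{B.2}$$

**Square integrable harmonic spinors vanish.** We follow the standard method of combining a stability inequality with a refined Kato inequality. Let $\mathcal D\eta=0$ and $\eta\in L^2$.

The Dirac equation gives $|\nabla_1\eta|^2\le3\sum_{l=2}^4|\nabla_l\eta|^2$ in any orthonormal frame. So $z=(|\eta|^2+\delta^2)^{1/2}$ obeys $|dz|^2\le\frac34|\nabla\eta|^2$. The Lichnerowicz formula then gives
$$z\Delta z\ge\tfrac13|dz|^2+\tfrac14R|\eta|^2.$$
For $w=z^{1/2}$ this implies
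$$w\Delta w\ge-\tfrac13|dw|^2+\tfrac18Rw^2-\tfrac18\delta|R|.$$
Multiply by $\chi^2$, with $\chi$ compactly supported, and integrate. Using (B.2) with $f=\chi w$,
$$\tfrac16\int\chi^2|dw|^2\le-\int\chi w\,\partial_m\chi\,\partial^mw+\tfrac12\int w^2|d\chi|^2+O(\delta).$$
The first integrand on the right is bounded by $\frac1{12}\chi^2|dw|^2+3w^2|d\chi|^2$. Absorbing the first of these terms and letting $\delta\to0$, we find
$$\int\chi^2\big|d|\eta|^{1/2}\big|^2\le42\int|\eta|\,|d\chi|^2\le42\,\|\eta\|_{L^2(\mathrm{supp}\,d\chi)}\,\|d\chi\|_{L^4}^2.$$

Choose $\chi$ to fall from 1 to 0 across $\Lambda<r<2\Lambda$, and across $1/\Lambda>s>1/(2\Lambda)$ in each throat. All ends are uniformly equivalent to cones, so $\|d\chi\|_{L^4}$ stays bounded as $\Lambda\to\infty$. The right side therefore tends to zero, and $|\eta|$ is constant. Since $M$ has infinite volume, $\eta=0$.

**The limit spinor.** An $L^2$ spinor orthogonal to all $\mathcal D\varphi$ is harmonic, and hence zero. The spinors $\mathcal D\varphi$ are thus dense in $L^2$, and we can choose $\psi_l=\psi_0+\varphi_l$ with $\mathcal D\psi_l\to0$ in $L^2$. By (B.1), $\nabla^\xi\psi_l$ and $\sqrt\sigma\,\psi_l$ also tend to zero in $L^2$.

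On $r>r_1$, Hardy's inequality gives $\|\varphi_l/r\|\le C\|\nabla\varphi_l\|$. Since $r|\xi|\to0$, we may replace $\nabla$ by $\nabla^\xi$ when $r_1$ is large. Hence $\varphi_l/r$ is bounded in $L^2(r>r_1)$.

Let $\Omega\subset M$ be a connected, smooth, relatively compact domain containing a fixed annulus $A$ in this region. Then
$$\|\psi\|_{H^1(\Omega)}\le C_\Omega\big(\|\nabla^\xi\psi\|_{L^2(\Omega)}+\|\psi\|_{L^2(A)}\big).$$
This follows from Rellich's lemma, because a $\nabla^\xi$-parallel spinor that vanishes on $A$ vanishes on $\Omega$. A subsequence of the $\psi_l$ therefore converges weakly in $H^1_{loc}$ to a spinor $\psi$ with
$$\nabla^\xi\psi=0,\qquad\mathcal D\psi=0,\qquad\sigma|\psi|^2=0,\qquad(\psi-\psi_0)/r\in L^2(r>r_1).$$

Since $\psi_0/r\notin L^2$, the spinor $\psi$ is nonzero. Being $\nabla^\xi$-parallel, it is smooth and vanishes nowhere, so $\sigma=0$. The first two equations show that Clifford multiplication by $\xi$ annihilates $\psi$. Hence $\xi=0$ and $\nabla\psi=0$, as used in section 2.2.
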